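\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\TS}{\mathrm{TSASM}}

\begin{document}

\title[A short proof of the TSASM sum rule]{A short proof of the sum rule relating the open XXZ chain to totally-symmetric alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li\'enardy and Walmsley Hagendorf proved that the components of a special eigenvector of the open XXZ chain at $\Delta=-\frac12$ add up to a generating function of totally-symmetric alternating sign matrices. A short, self-contained proof of their full two-parameter identity is given. The two sides are deformed into rational functions that vanish at infinity and have the same polar parts. The boundary quantum Knizhnik--Zamolodchikov equations are not used.
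\end{abstract}

\maketitle

\section{Introduction}

At the anisotropy $\Delta=-\frac12$, ground states of the XXZ spin chain often count alternating sign matrices \cite{RS,BGN}. One instance concerns the open chain
\[
H=-\frac12\sum_{i=1}^{N-1}\Bigl(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y-\frac12\sigma_i^z\sigma_{i+1}^z\Bigr)+\frac{1-2x}{4}\,\sigma_1^z+\frac{1-2/x}{4}\,\sigma_N^z .
\]
Hagendorf and Li\'enardy \cite{HL} constructed a vector $\psi_N$, polynomial in $x$ and a second parameter $\tau$, which is an eigenvector of $H$ at $\tau=1$. They conjectured that the sum $S_N$ of its components is a weighted count of totally-symmetric alternating sign matrices (TSASMs):
\begin{equation}\label{eq:main}
S_N=\sum_{A\in\TS(2N+1)}(1+x)^{\mu(A)}\,(1-\tau x+x^2)^{(n-\mu(A))/2}\,\tau^{\nu(A)} .
\end{equation}
Here $n=\lfloor N/2\rfloor$, and $\mu(A)$ and $\nu(A)$ count the non-zero diagonal and off-diagonal entries in a fundamental triangle of $A$. This identity is the main theorem of Li\'enardy and Walmsley Hagendorf \cite[Theorem 4.1]{LW}.

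Their proof is the only one known to us. It deforms $S_N$ by means of a solution of the boundary quantum Knizhnik--Zamolodchikov (bqKZ) equations, and takes from \cite{HL,HP} the polynomiality and the degrees of this solution, together with its exchange, reflection and reduction relations. Calculations with products of $R$- and $K$-matrices then give matching recurrences for a six-vertex partition function.

The aim of this article is to prove \eqref{eq:main} directly from the definitions of its two sides. We keep the general plan of \cite{LW}, which descends from Izergin, Korepin and Kuperberg \cite{ICK,Kup}: introduce inhomogeneities in pairs, and characterise the result by its symmetries and two recurrences. We also keep the six-vertex model of \cite{LW}, itself adapted from \cite{BFK}. The simplification has three sources. First, the bqKZ solution is replaced by an explicit scalar sum, whose properties follow from one lemma on the cancellation of poles. Second, the operator calculations for the recurrences are replaced by the remark that a pole freezes one or two lattice paths. Third, we work with $x$ and $\tau$ throughout, in a normalisation where uniqueness is just Liouville's theorem. No result of the cited papers is assumed.

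In Section~\ref{sec:sum}, we deform $S_N$ and show that three properties determine the deformation. In Section~\ref{sec:6v}, we deform the right-hand side of \eqref{eq:main} and check the same three properties. Theorem~\ref{thm:main} in Section~\ref{sec:main} draws the conclusion.

\section{The sum of components and its deformation}\label{sec:sum}

In Section~\ref{sec:ci}, we express $S_N$ through a symmetric function $\Gamma$, whose poles we locate in Section~\ref{sec:poles}. The deformation is defined in Section~\ref{sec:def} and characterised in Section~\ref{sec:prop}.

We write $N=2n+\epsilon$ with $\epsilon\in\{0,1\}$ fixed, and
\[
\delta(u)=1+\tau u+u^2,\qquad s=1-\tau x+x^2 .
\]
Until Section~\ref{sec:main}, the complex numbers $x$ and $\tau$ are generic. For rational functions $f,g$, we write $f\simeq g$ \emph{along} an irreducible hypersurface if $f-g$ has no pole along it. In such a relation, the coefficient of a simple pole may be simplified with the equation of the hypersurface. The product of a set $C$ of variables is denoted by $\Pi(C)$.

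\subsection{Contour integrals}\label{sec:ci}
Consider the symmetric polynomial
\[
\Phi(u_1,\dots,u_n)=\prod_{k}(u_k+x)\delta(u_k)^\epsilon\prod_{i\leqslant j}(1-u_iu_j)\prod_{i<j}(\tau+u_i+u_j).
\]
As in \cite[Sections 2.1 and 2.3]{LW}, $S_N$ is by definition the sum over $1\leqslant a_1<\dots<a_n\leqslant N$ of the polynomials
\[
(\psi_N)_{a_1,\dots,a_n}=\oint\!\cdots\!\oint\Phi(u)\prod_{i<j}(u_j-u_i)(1+\tau u_j+u_iu_j)\prod_{k=1}^n\frac{\diff u_k}{2\pi\ii\,u_k^{N+1-a_{n+1-k}}},
\]
and $S_0=S_1=1$. We integrate over the circles $|u_k|=\frac12$.

The integral vanishes if $a_n>N$, so the upper bound on $a_n$ can be dropped. With $U_k=u_1\cdots u_k$, the monomials $\prod_k u_k^{a_{n+1-k}}$ then sum to $\prod_k U_k/(1-U_k)$. Averaging the integrand over all orderings of the variables gives
\begin{equation}\label{eq:S}
S_N=\frac1{n!}\oint\!\cdots\!\oint\Phi(u)\,\Gamma(u)\prod_{i\ne j}(u_i-u_j)\prod_{k=1}^n\frac{\diff u_k}{2\pi\ii\,u_k^N},
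\end{equation}
where
\begin{equation}\label{eq:Gamma}
\Gamma(u_1,\dots,u_n)=\frac1{U_n}\operatorname{Sym}\Biggl[\,\prod_{i<j}\theta(u_i,u_j)\prod_{k=1}^n\frac{U_k}{1-U_k}\Biggr],\qquad \theta(u,v)=\frac{1+\tau v+uv}{u-v},
\end{equation}
and $\operatorname{Sym}$ is the sum over the $n!$ orderings.

\begin{example}\label{ex:Gamma}
We have $\Gamma(\varnothing)=1$,
\[
\Gamma(u)=\frac1{1-u},\qquad \Gamma(u,v)=\frac{1+(1+\tau)uv}{(1-u)(1-v)(1-uv)} .
\]
Moreover, $\Gamma(u_1,\dots,u_{n-1},0)=\Gamma(u_1,\dots,u_{n-1})$, because only the orderings that end with the zero variable contribute.
\end{example}

\subsection{Cancellation of poles}\label{sec:poles}
The function $\Gamma$ is a Bethe wave function summed over all positions on a half-line. Fischer and Gangl \cite{FG} evaluate sums of this type as Pfaffians, and Jiang and Pozsgay \cite{JP} use a factorisation like \eqref{eq:fact} for overlaps of Bethe states. We need only the following statement.

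\begin{lemma}\label{lem:Gamma}
The product $\Gamma(u)\prod_i(1-u_i)\prod_{i<j}(1-u_iu_j)$ is a polynomial. If $\{u_1,\dots,u_n\}=C\sqcup D$ with $C\neq\varnothing$, then
\begin{equation}\label{eq:fact}
\Gamma(u)\simeq\Gamma(C)\,\Gamma(D)\prod_{v\in C,\,z\in D}\theta(v,z)\qquad\text{along }\Pi(C)=1 .
\end{equation}
\end{lemma}

\begin{proof}
The simple poles at $u_i=u_j$ cancel by symmetry, and $1/U_n$ cancels in each term. Hence $\Gamma$ has at most simple poles, along the hypersurfaces $\Pi(C)=1$. Only the orderings that begin with $C$ contribute to such a pole. In them, $U_k$ reduces for $k>|C|$ to a partial product of $D$. This gives \eqref{eq:fact}.

By \eqref{eq:fact}, it remains to show that $\Gamma$ has no pole along $U_n=1$ when $n\geqslant3$, that is, that
\[
\rho(u_1,\dots,u_n)=\operatorname{Sym}\Biggl[\,\prod_{i<j}\theta(u_i,u_j)\prod_{k=1}^{n-1}\frac{U_k}{1-U_k}\Biggr]
\]
vanishes there. We use induction on $n$. Fix generic $u_3,\dots,u_n$, set $u_2=1/(u_1u_3\cdots u_n)$, and view $\rho$ as a function of $u_1$. As $u_1\to\infty$, all factors stay bounded, and in each term one of them tends to zero. This factor is $\theta(u_1,u_2)$ if $u_1$ precedes $u_2$. Otherwise it is $U_k/(1-U_k)$, where $k$ is the position of $u_2$. So $\rho\to0$ as $u_1\to\infty$ and, by symmetry, as $u_1\to0$.

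Any other pole is simple and lies at $\Pi(C)=\Pi(D)=1$, for a unique splitting with $u_1\in C$ and $u_2\in D$. It comes from the orderings that begin with $C$ or with $D$. Since $\Pi(D)=1/\Pi(C)$, the two singular factors have opposite residues, and the residue of $\rho$ is proportional to
\[
\rho(C)\,\rho(D)\Biggl(\,\prod_{v\in C,\,z\in D}\theta(v,z)-\prod_{v\in C,\,z\in D}\theta(z,v)\Biggr).
\]
If $|C|\geqslant3$ or $|D|\geqslant3$, this is zero by induction. Otherwise, each of $C,D$ is $\{1\}$ or of the form $\{v,1/v\}$, and the bracket is zero because $\theta(1/v,1/z)=\theta(z,v)$. Thus $\rho$ has no poles and vanishes at infinity, so $\rho=0$.
\end{proof}

\subsection{The deformed sum}\label{sec:def}
Define the symmetric function
\begin{equation}\label{eq:Sigma}
\Sigma_N(z_1,\dots,z_N)=\sum_{I,J}\Gamma(I)\prod_{z\in I}(z+x)\delta(z)^\epsilon\;
\frac{\prod_{\{z,z'\}\subseteq I}(\tau+z+z')\prod_{\{z,z'\}\subseteq J}(1-zz')}{\prod_{z\in I,\,z'\in J}(z-z')},
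\end{equation}
where the sum runs over the splittings $\{z_1,\dots,z_N\}=I\sqcup J$ with $|I|=n$, and $\{z,z'\}$ over two-element subsets. We pair its arguments by the involution
\[
w^*=-\frac{w}{1+\tau w},
\]
which satisfies
\begin{equation}\label{eq:star}
(1+\tau w)(1+\tau w^*)=1,\qquad \delta(w)=(1+\tau w)(1-ww^*),\qquad \tau+w+w^*=\tau(1-ww^*).
\end{equation}
The deformed sum is
\[
Y_n(w_1,\dots,w_n)=
\begin{cases}
\Sigma_{2n}(w_1,w_1^*,\dots,w_n,w_n^*),&\epsilon=0,\\[1mm]
\Sigma_{2n+1}(w_1,w_1^*,\dots,w_n,w_n^*,0)\big/\prod_{k=1}^n(1-w_kw_k^*),&\epsilon=1.
\end{cases}
\]

\begin{proposition}\label{prop:Yhom}
$Y_n$ is regular at the origin, and $Y_n(0,\dots,0)=S_N$.
\end{proposition}

\begin{proof}
In \eqref{eq:S}, replace $u_k^N$ by $\prod_{j=1}^N(u_k-z_j)(1-u_kz_j)$, and multiply the integral by $\prod_{i<j}(1-z_iz_j)$. The result is holomorphic for $|z_j|<\frac12$ and equals $S_N$ at the origin. For distinct $z_j$, it is a sum of residues at which $u_1,\dots,u_n$ take distinct values among the $z_j$. This sum is \eqref{eq:Sigma}.
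\end{proof}

\subsection{Properties and uniqueness}\label{sec:prop}
Let
\[
b(u,v)=\frac{(1+\tau u)(1+\tau v)-uv}{1-uv}=(1+\tau u)(1+\tau v)\,\frac{1-u^*v^*}{1-uv}.
\]
We call a family of rational functions $X_n(w_1,\dots,w_n)$, $n\geqslant0$, \emph{admissible} if $X_0=1$ and the following hold for $n\geqslant1$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item $X_n$ is symmetric, and invariant under each substitution $w_k\mapsto w_k^*$.
\item For generic $w_1,\dots,w_{n-1}$, we have $X_n\to0$ as $w_n\to\infty$. Moreover, $X_n$ is regular at $w_n\in\mathbb C\setminus\{-1/\tau\}$ unless $w_n$ or $w_n^*$ equals $1$, $1/w_k$ or $1/w_k^*$ for some $k<n$.
\item Let $m\in\{1,2\}$, $m\leqslant n$, and $C=\{w_{n-m+1},\dots,w_n\}$. Along $\Pi(C)=1$,
\[
X_n\simeq X_{n-m}(w_1,\dots,w_{n-m})\;\tau^{m-1}\,\Gamma(C)\prod_{w\in C}\Biggl(\frac{(w+x)(w+\epsilon\tau)}{w-w^*}\prod_{k=1}^{n-m}b(w_k,w)\,b(w_k^*,w)\Biggr).
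\]
\end{enumerate}

\begin{proposition}\label{prop:Yadm}
The family $Y_n$ is admissible.
\end{proposition}

\begin{proof}
Property \textit{(i)} is clear, since $\Sigma_N$ is symmetric.

\smallskip\noindent\textit{Property (ii).} Write $w=w_n$. The simple poles of \eqref{eq:Sigma} at $z_i=z_j$ cancel by symmetry. By Lemma~\ref{lem:Gamma}, it remains to exclude poles at $ww^*=1$, which we do term by term. If $w,w^*\in J$, the term contains the factor $1-ww^*$. Otherwise it contains $\delta(w)^\epsilon$ or $\delta(w^*)^\epsilon$, which absorbs $(1-ww^*)^{-\epsilon}$ by \eqref{eq:star}. A pole of $\Gamma(I)$ requires $w,w^*\in I$, and is then cancelled by $\tau+w+w^*$.

Now let $w\to\infty$, so that $w^*\to-1/\tau$. If $w\in I$, then $\Gamma(I)=O(1/w)$; this is seen termwise in \eqref{eq:Gamma}, once a possible zero argument is removed by Example~\ref{ex:Gamma}. Hence a term of \eqref{eq:Sigma} has degree in $w$ at most $-1+(1+2\epsilon)+(n-1)-(n+\epsilon)$ if $w\in I$, and at most $(n+\epsilon-1)-n$ if $w\in J$. Both numbers equal $\epsilon-1$, so $Y_n=O(1/w)$.

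\smallskip\noindent\textit{Property (iii).} Only the terms with $C\subseteq I$ can be singular, and we apply \eqref{eq:fact} to them. On the hypersurface, $C$ is stable under inversion and has product $1$. In a product over $w\in C$, we may therefore replace $f(w)$ by $wf(1/w)$. This gives
\begin{equation}\label{eq:flip}
\prod_{w\in C}\theta(w,z)=\prod_{w\in C}\frac{(1+\tau w)(z-w^*)}{1-zw},\qquad
\prod_{w\in C}(\tau+w+z)=\prod_{w\in C}(1+\tau w)(1-zw^*).
\end{equation}
By the first identity, the pole disappears if $w^*\in I$ for some $w\in C$. So all these $w^*$ lie in $J$, and we are left with a sum over the splittings of the other $N-2m$ variables. By \eqref{eq:flip}, the factors that couple such a variable $z$ to the pairs $w,w^*$ are
\begin{align*}
\prod_{w\in C}\theta(w,z)\,\frac{\tau+w+z}{z-w^*}&=\prod_{w\in C}(1+\tau w)^2\,\frac{1-zw^*}{1-zw}&&\text{if }z\in I,\\
\prod_{w\in C}\frac{1-zw^*}{w-z}&=\prod_{w\in C}\frac{1-zw^*}{1-zw}&&\text{if }z\in J.
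\end{align*}
The first case occurs $n-m$ times. Hence the product over all $z$ is $\prod_{w\in C}\prod_{k\leqslant n-m}b(w_k,w)b(w_k^*,w)$ for every splitting, and the sum over the splittings produces $Y_{n-m}$.

The factors that involve only $C$ are
\[
\Gamma(C)\prod_{w\in C}\frac{(w+x)(1+\tau w)^\epsilon}{w-w^*},
\qquad\text{times}\quad\frac{(\tau+v+w)(1-v^*w^*)}{(v-w^*)(w-v^*)}\quad\text{if }C=\{v,w\}.
\]
On the hypersurface, $\prod_{w\in C}(1+\tau w)^\epsilon=\prod_{w\in C}(w+\epsilon\tau)$, and the last fraction equals $\tau$.
\end{proof}

\begin{proposition}\label{prop:unique}
There is only one admissible family.
\end{proposition}

\begin{proof}
Suppose that two admissible families agree below $n$. By \textit{(iii)}, the difference of their $n$-th members has no pole along $w_n=1$ or, if $n\geqslant2$, along $w_{n-1}w_n=1$. By \textit{(i)}, it is then regular at all the exceptional points of \textit{(ii)}, and also at $w_n=-1/\tau=\infty^*$. As a function of $w_n$, it has no poles and vanishes at infinity. Hence it is zero.
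\end{proof}

\section{TSASMs and the six-vertex model}\label{sec:6v}

In Sections~\ref{sec:conf} and~\ref{sec:weights}, we write the right-hand side of \eqref{eq:main} as a partition function and find its polar parts. Section~\ref{sec:exch} contains the exchange relation. In Section~\ref{sec:dd}, we use it to build a second admissible family.

\subsection{TSASMs and configurations}\label{sec:conf}
An alternating sign matrix is a square integer matrix whose partial row and column sums all lie in $\{0,1\}$, the full sums being $1$. The set $\TS(2N+1)$ consists of those of order $2N+1$ that have all the symmetries of the square. For such a matrix $A$, put $B_{ij}=A_{N+1-i,N+1+j}$, so that $B_{ij}=B_{ji}$. Let $\mu(A)$ and $\nu(A)$ be the numbers of non-zero $B_{ij}$ with $1\leqslant i=j\leqslant N$ and with $1\leqslant i<j\leqslant N$, respectively. These are the statistics of \cite{LW}, where the zero column $j=N$ is omitted for odd $N$. The generating function is
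\[
A_{\mathrm{TS}}(2N+1;t,\tau)=\sum_{A\in\TS(2N+1)}t^{\mu(A)}\tau^{\nu(A)}.
\]

The \emph{triangle of size $L$} is the part of the square grid with vertices $(i,j)$, $1\leqslant i\leqslant j\leqslant L$. Rows $i$ are counted from the bottom and columns $j$ from the left. A \emph{bulk vertex} ($i<j$) has four edges. A \emph{corner} ($i=j$) has only an edge below it and an edge to its right. A \emph{configuration} with boundary $\alpha\in\{0,1\}^L$ labels the edges by $0$ and $1$ so that the edge below $(1,j)$ has label $\alpha_j$, the edges to the right of column $L$ have label $0$, and
\[
\text{below}+\text{right}=\text{above}+\text{left}
\]
at each bulk vertex. The edges labelled $1$ form paths that enter at the bottom, move up or left, and end at corners. A bulk vertex visited by exactly one path is either \emph{straight} or a \emph{turn}. A corner is \emph{single} or \emph{double} if one or two paths end there.

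The next lemma is the usual correspondence with square ice, restricted to TSASMs as in \cite{LW}.

\begin{lemma}\label{lem:bij}
The set $\TS(2N+1)$ is in bijection with the configurations of size $N$ in which $\alpha_j=1$ exactly when $N+j$ is odd. The configuration of $A$ has $\nu(A)$ turns, $\mu(A)$ single corners and $(n-\mu(A))/2$ double corners.
\end{lemma}

\begin{proof}
Label the edge below $(i,j)$ by $\sum_{k\geqslant i}B_{kj}$, and the edge to its right by $\sum_{k>j}B_{ik}$. Each column of $A$ is a palindrome with sum $1$, so $2\alpha_j+B_{0j}=1$. The middle row thus has no zeros and alternates, so $B_{0j}=(-1)^{N+j}$. This gives $\alpha$. We have $B_{ij}=\text{below}-\text{above}=\text{left}-\text{right}$ in the bulk, and $B_{ii}=\text{below}-\text{right}$. So the non-zero entries are the turns and the single corners. The number of double corners follows, since there are $n$ paths.

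Conversely, these formulas recover $B$ from any configuration. Complete it to a matrix by symmetry and by alternating medians. The partial sums of each non-central row or column are edge labels before the median, and their complements from there on. Hence the matrix is a TSASM.
\end{proof}

For odd $N$, the last column is empty and can be removed. We may therefore use the size $2n$, with $\alpha=(10)^n$ if $\epsilon=0$ and $\alpha=(01)^n$ if $\epsilon=1$.

\subsection{Weights and freezing}\label{sec:weights}
Attach a variable $z_i$ and a square root $r(z_i)$ of $\delta(z_i)$ to \emph{line} $i$, which consists of column $i$ followed by row $i$. Put
\[
c(u,v)=\frac{\tau\,r(u)r(v)}{1-uv},\qquad \kappa(u)=\frac{(1+x)\,r(u)}{1-u}.
\]
A bulk vertex $(i,j)$ has weight $b(z_i,z_j)$ if it is straight and $c(z_i,z_j)$ if it is a turn. A corner $(i,i)$ has weight $\kappa(z_i)$ if it is single and $s$ if it is double. All other vertices have weight $1$. Let $Z_\alpha$ be the sum, over the configurations with boundary $\alpha$, of the product of the vertex weights, and let
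\[
G_\alpha(z_1,\dots,z_L)=Z_\alpha\prod_{i}r(z_i)^{-\alpha_i}.
\]
Line $i$ starts with the label $\alpha_i$, ends with $0$, and acquires a factor $r(z_i)$ exactly where its label changes. So the square roots disappear, and $G_\alpha\prod_i(1-z_i)\prod_{i<j}(1-z_iz_j)$ is a polynomial. Clearly $G_{\alpha0}=G_\alpha$. By Lemma~\ref{lem:bij}, the right-hand side of \eqref{eq:main} is the value at the origin of $G_{(10)^n}$ if $\epsilon=0$, and of $G_{(01)^n}$ if $\epsilon=1$.

From $b(y,u)=1+\tau y+\tau\delta(y)u/(1-uy)$, we get
\begin{equation}\label{eq:bdiff}
b(y,v)-b(y,u)=\frac{\tau\delta(y)(v-u)}{(1-uy)(1-vy)}.
\end{equation}
Replacing $(y,u,v)$ by $(u,v,1)$ gives
\begin{equation}\label{eq:bk}
b(u,v)\kappa(v)+c(u,v)\kappa(u)=b(u,1)\kappa(v).
\end{equation}

\begin{example}\label{ex:G}
We have $G_0=G_{00}=1$ and $G_1(u)=G_{10}(u,v)=(1+x)/(1-u)$. Using \eqref{eq:bk}, we also find
\[
G_{01}(u,v)=\frac{(1+x)\,b(u,1)}{1-v},\qquad
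G_{11}(u,v)=\frac{(1+x)^2\,b(u,v)}{(1-u)(1-v)}+\frac{\tau s}{1-uv}.
\]
\end{example}

\begin{lemma}[Freezing]\label{lem:freeze}
Let $C$ be a list of $m\in\{1,2\}$ variables. Along $\Pi(C)=1$,
\[
G_{\alpha1^m}(z_1,\dots,z_L,C)\simeq G_\alpha(z_1,\dots,z_L)\;\tau^{m-1}\,\Gamma(C)\prod_{w\in C}\Bigl((w+x)\prod_{i=1}^Lb(z_i,w)\Bigr).
\]
\end{lemma}

\begin{proof}
For $L=0$, compare Examples~\ref{ex:Gamma} and~\ref{ex:G}. The case $m=1$ is immediate. The case $m=2$ is the identity
\[
(1+x)^2(\tau+u+v)+s(1-u)(1-v)=(\tau+2)(u+x)(v+x)\qquad\text{for }uv=1.
\]
For general $L$, the pole can only come from the top $m$ rows, which form a triangle of size $m$. By Example~\ref{ex:G}, it requires all $m$ edges below this triangle to be occupied. Paths never move right, so the last $m$ paths run straight up through the first $L$ rows. This yields the factors $b(z_i,w)$ and leaves an arbitrary configuration with boundary $\alpha$.
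\end{proof}

\subsection{The exchange relation}\label{sec:exch}
The next lemma is the standard consequence of the Yang--Baxter and reflection equations \cite{Bax,Skl}, as in \cite{Kup,BFK,LW}. We verify these equations for our weights. Let
\[
\lambda(u,v)=\tau\delta(u)+(v-u)(1+\tau u)=(1+\tau u)(\tau+v)-u .
\]
From now on, we often display only some consecutive labels of $G_\alpha$ and their variables, the others being fixed.

\begin{lemma}\label{lem:exch}
At any two consecutive positions, $G_{00}(u,v)$ and $G_{11}(u,v)$ are symmetric in $u,v$, and
\begin{equation}\label{eq:exch}
(v-u)\,G_{01}(u,v)=\lambda(u,v)\,G_{10}(v,u)-\tau\delta(u)\,G_{10}(u,v).
\end{equation}
\end{lemma}

\begin{proof}
Order pairs of labels as $00,10,01,11$. Let $\check R=1\oplus R\oplus1$, where
\[
R=\frac1{\lambda(u,v)}\begin{pmatrix}\tau r(u)r(v)&v-u\\ v-u&\tau r(u)r(v)\end{pmatrix}.
\]
We first note that
\begin{equation}\label{eq:p}
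R\,p(u,v)=p(v,u)\qquad\text{for}\quad p(u,v)=\Bigl(\frac{r(u)}{1-uy},\ \frac{r(v)\,b(u,y)}{1-vy}\Bigr)^{\mathsf T}.
\end{equation}
Indeed, with $e(u)=(1+\tau u)(1+\tau y)-uy$, the two components read
\[
\lambda(u,v)(1-uy)=\tau\delta(u)(1-vy)+(v-u)e(u),\qquad
\lambda(u,v)e(v)=(v-u)(1-vy)+\tau\delta(v)e(u).
\]
Both are affine in $y$, and hold at $y=0$ and $y=1/v$.

Call a $4\times4$ matrix $M(u,v)$ \emph{good} if $\check RM(u,v)=M(v,u)\check R$. Products of good matrices are good. We cut the two lines that carry $u$ and $v$ into three kinds of pieces, and show that each piece is good.

\smallskip\noindent\textit{Crossing a row with variable $y$.} Let $M$ be the matrix of weights from the two labels below to the two labels above. Write $b_u=b(u,y)$, $c_u=c(u,y)$, and likewise for $v$. If the label on the right is $0$, then $M$ is
\[
\begin{pmatrix}1&0&0&0\\0&b_u&0&0\\0&c_uc_v&b_v&0\\0&0&0&b_ub_v\end{pmatrix}
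\qquad\text{or}\qquad
\begin{pmatrix}0&0&0&0\\c_u&0&0&0\\c_vb_u&0&0&0\\0&c_v&c_ub_v&0\end{pmatrix},
\]
according as the label on the left is $0$ or $1$. The first matrix is good by \eqref{eq:bdiff}, and the second by \eqref{eq:p}. The other two cases follow by complementing all labels, which preserves $\check R$ and the bulk weights.

\smallskip\noindent\textit{Crossing a column.} By reflection, the matrix from the left labels to the right labels is $PM(v,u)^{\mathsf T}P$, where $P$ exchanges $10$ and $01$. It is good because $\check R$ is symmetric and commutes with $P$.

\smallskip\noindent\textit{The two corners and the vertex between them.} Write $\kappa_u=\kappa(u)$ and $\ell_u=b(u,1)$. By \eqref{eq:bk}, the matrix from the labels below to the labels on the right is
\[
\begin{pmatrix}
1&\kappa_u\ell_v&\kappa_v&g\\
\kappa_u&h&\kappa_u\kappa_v&s\kappa_v\ell_u\\
\kappa_v\ell_u&\kappa_u\kappa_v&h&s\kappa_u\\
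g&s\kappa_v&s\kappa_u\ell_v&s^2
\end{pmatrix},
\qquad
\begin{aligned}
g&=b(u,v)\kappa_u\kappa_v+c(u,v)s,\\
h&=b(u,v)s+c(u,v)\kappa_u\kappa_v .
\end{aligned}
\]
Its four extreme entries and its central block are symmetric in $u,v$, and this block commutes with $R$. Each of the four remaining conditions is \eqref{eq:p} at $y=1$, up to transposition or reversal of the components.

\smallskip
Now fix the labels of all edges outside the two lines. These lines then contribute the column $00$ of a product of good matrices. Since $\check R$ fixes the basis vector $00$, the vector $Z=(Z_{00},Z_{10},Z_{01},Z_{11})^{\mathsf T}$ satisfies $\check RZ(u,v)=Z(v,u)$. The components $00$, $11$ and $10$ of this equation give the lemma.
\end{proof}

\subsection{A divided difference}\label{sec:dd}
Define
\[
\partial_wf=\frac{(w+\epsilon\tau)f(w)-(w^*+\epsilon\tau)f(w^*)}{w-w^*},\qquad
\YY_n=\partial_{w_1}\cdots\partial_{w_n}\,G_{(10)^n}(w_1,w_1^*,\dots,w_n,w_n^*).
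\]
The operators $\partial_{w_k}$ commute with each other. They play the role of the U-turn boundary of \cite{Kup,LW}. Note that $\partial_wf$ is invariant under $w\mapsto w^*$, and that invariant factors can be pulled out of $\partial_w$.

\begin{proposition}\label{prop:YYhom}
$\YY_n$ is regular at the origin, and $\YY_n(0,\dots,0)$ is the right-hand side of \eqref{eq:main}.
\end{proposition}

\begin{proof}
The operator $\partial_w$ preserves regularity at the origin, and $(\partial_wf)(0)=f(0)+\epsilon\tau f'(0)$. For $f(w)=G_{10}(w,w^*)$, equation \eqref{eq:exch} gives
\[
G_{01}(w^*,w)=(1+\tau w^*)f(w)+\tau\delta(w^*)\,\frac{f(w)-f(w^*)}{w-w^*},
\]
so $G_{01}(0,0)=f(0)+\tau f'(0)$. At the origin, each $\partial_{w_k}$ therefore keeps its pair $10$ if $\epsilon=0$, and turns it into $01$ if $\epsilon=1$.
\end{proof}

\begin{proposition}\label{prop:YYadm}
The family $\YY_n$ is admissible.
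\end{proposition}

\begin{proof}
\textit{Property (i).} Only the symmetry needs proof. For two consecutive pairs, we claim that
\begin{equation}\label{eq:two}
\partial_v\partial_w\,G_{1010}(v,v^*,w,w^*)=\partial_v\partial_w\Bigl(\frac{\tau+v+w}{v+w+\tau vw}\,G_{1100}(v,w,v^*,w^*)\Bigr).
\end{equation}
This suffices, because the right-hand side is symmetric in $v,w$ by Lemma~\ref{lem:exch}. Applying \eqref{eq:exch} to the two middle positions gives
\[
G_{1010}(v,v^*,w,w^*)=\frac{\tau+v+w}{v+w+\tau vw}\,G_{1100}(v,w,v^*,w^*)-\frac{\tau\delta(v^*)}{w-v^*}\,G_{1100}(v,v^*,w,w^*).
\]
The last $G_{1100}$ is invariant under $v\mapsto v^*$ and under $w\mapsto w^*$. Moreover,
\[
\partial_w\,\frac{\delta(v^*)}{w-v^*}=-\frac{(v^*+\epsilon\tau)\,\delta(v^*)}{(w-v^*)(w^*-v^*)}=(v^*+\epsilon\tau)\,\frac{1-vv^*}{vv^*-ww^*}.
\]
This is annihilated by $\partial_v$, since $\partial_v(v^*+\epsilon\tau)=0$. Hence \eqref{eq:two} holds.

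\smallskip\noindent\textit{Property (ii).} Write $w=w_n$ and drop the empty last column, which carries $w^*$. The path that enters the column carrying $w$ passes straight through some vertices, then turns or ends at the corner. No other path meets this line. The dependence of $G_{(10)^n}$ on $w$ in each configuration is thus a product of some factors $b(z_i,w)$ and of exactly one factor $1/(1-z_iw)$ or $1/(1-w)$, where $z_i\in\{w_k,w_k^*:k<n\}$. So $F(w)=(w+\epsilon\tau)G_{(10)^n}$ is bounded at infinity, and has poles only at $1$, $1/w_k$ and $1/w_k^*$. Hence $(F(w)-F(w^*))/(w-w^*)$ satisfies \textit{(ii)}. The operators $\partial_{w_k}$ with $k<n$ preserve this property.

\smallskip\noindent\textit{Property (iii).} For $m=1$, expand $\partial_{w_n}$ into its two terms. For $m=2$, apply \eqref{eq:two} to the last two pairs and expand its right-hand side into four terms. In both cases, drop the last $m$ columns, which are empty. Only the term in which the last $m$ occupied columns carry $C$ is singular along $\Pi(C)=1$. Its coefficient there is $\prod_{w\in C}(w+\epsilon\tau)/(w-w^*)$, because the fraction in \eqref{eq:two} equals $1$ at $vw=1$. Now apply Lemma~\ref{lem:freeze}. The factors $b(w_k,w)b(w_k^*,w)$ are invariant under $w_k\mapsto w_k^*$, so the remaining operators $\partial_{w_k}$ act only on $G_{(10)^{n-m}}$ and produce $\YY_{n-m}$.
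\end{proof}

\section{The main result}\label{sec:main}

We can now recover the theorem of Li\'enardy and Walmsley Hagendorf.

\begin{theorem}\label{thm:main}
For each $N\geqslant0$, the identity \eqref{eq:main} holds in $\mathbb Z[x,\tau]$. Equivalently, if $s=1+x(x-\tau)$ is non-zero and $s^{1/2}$ is either of its square roots, then
\[
S_N=(s^{1/2})^n\,A_{\mathrm{TS}}\bigl(2N+1;(1+x)/s^{1/2},\tau\bigr).
\]
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:Yadm}, \ref{prop:unique} and~\ref{prop:YYadm}, we have $Y_n=\YY_n$. Evaluating at the origin with Propositions~\ref{prop:Yhom} and~\ref{prop:YYhom} gives \eqref{eq:main} for generic $x,\tau$. Both sides are polynomials, because $(n-\mu(A))/2$ is a non-negative integer by Lemma~\ref{lem:bij}. So \eqref{eq:main} holds identically.
\end{proof}

The two unweighted enumerations found in \cite{LW} follow at once.

\begin{corollary}
Let $\tau=1$. Then $S_N=|\TS(2N+1)|$ at $x=0$, and $S_N=|\TS(2N+3)|$ at $x=1$.
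\end{corollary}

\begin{proof}
At $x=0$, each term of \eqref{eq:main} equals $1$. At $x=1$, it equals $2^{\mu(A)}$. Deleting the corners maps the configurations of Lemma~\ref{lem:bij} of size $N+1$ onto those of size $N$. The configuration of $A$ has $2^{\mu(A)}$ preimages, since a path that ends at a single corner can be continued in two ways.
\end{proof}

\end{document}
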